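\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}
\newcommand{\Move}{\overline{\operatorname{Mov}}{}^{e}}
\newcommand{\MovO}{\operatorname{Mov}^{\circ}}
\newcommand{\Movp}{\operatorname{Mov}^{+}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Eff}{Eff}
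\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title[The relative cone conjecture via finite generation]{The relative cone conjecture for families of IHS manifolds via finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of H\"oring, Pacienza and Xie on the relative movable and nef cone conjectures for fibrations in projective IHS manifolds. The geography of models is replaced by the finite generation of two section rings, each of which is an adjoint ring on a suitable bundle.
\end{abstract}

\maketitle

\section{Introduction}

The nef and movable cones of a variety with trivial canonical class need not be polyhedral. Morrison and Kawamata \cite{Mor93, Kaw97} predicted that they are polyhedral up to the symmetries of the variety. We use Totaro's formulation for pairs \cite{Tot10}.

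\begin{definition}
A \emph{klt $K$-trivial fibration} $\pi\colon (X,B)\to S$ is a surjective projective morphism with connected fibres between normal quasi-projective complex varieties, where $(X,B)$ is a $\Q$-factorial klt pair and $K_X+B\equiv_S 0$. The boundary may have real coefficients.
\end{definition}

\begin{conjecture}\label{conj}
For every klt $K$-trivial fibration $(X,B)\to S$, the following actions have a rational polyhedral fundamental domain:
\begin{enumerate}[(1)]
\item (nef cone conjecture) the action of $\Aut(X/S,B)$ on
\[ \Nef^e(X/S):=\Nef(X/S)\cap\Eff(X/S); \]
\item (movable cone conjecture) the action of $\PsAut(X/S,B)$ on
\[ \Move(X/S):=\Mov(X/S)\cap \Eff(X/S). \]
\end{enumerate}
\end{conjecture}

For a single irreducible holomorphic symplectic (IHS) manifold, the versions for the rational hulls of these cones are due to Markman \cite{Mar11} and Amerik--Verbitsky \cite{AV17}. Takamatsu \cite{Tak21} extended them to non-closed fields. Fibrations of small relative dimension are treated in \cite{Kaw97, LZ22, Li23, MS24}. Our aim is a simpler proof of the following result of H\"oring, Pacienza and Xie \cite[Theorem 1.3]{HPX24}, which Faucher \cite{Fau25} has since extended to singular symplectic fibres.

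\begin{theorem}\label{thm:known}
Let $(X,B)\to S$ be a klt $K$-trivial fibration whose very general fibre is an IHS manifold of type $K3^{[n]}$, $\mathrm{Kum}_n$, $\mathrm{OG6}$ or $\mathrm{OG10}$. Then:
\begin{enumerate}[(a)]
\item $(X,B)\to S$ satisfies the movable cone conjecture;
\item the small $\Q$-factorial modifications (SQMs) of $X$ over $S$ fall into finitely many isomorphism classes over $S$, and all of them satisfy the nef cone conjecture.
\end{enumerate}
\end{theorem}

As in \cite[Theorem 1.4]{HPX24}, the deformation type enters only through a semiampleness property.

\begin{theorem}\label{thm:gen}
The conclusions of Theorem \ref{thm:known} hold whenever the very general fibre is an IHS manifold $F$ such that
\begin{equation}\label{star}
\text{every $\Q$-divisor with class in $\Mov(F)$ is semiample on some SQM of $F$.}\tag{$*$}
\end{equation}
\end{theorem}

Condition \eqref{star} follows from the form of semiampleness used in \cite{HPX24}. By the recent proofs of the hyperk\"ahler SYZ conjecture it always holds. Remarks \ref{rem:syz} and \ref{rem:hyp} give the details and compare the hypotheses.

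The obstacle to overcome is the following. A fundamental domain for the movable cone of the generic fibre usually reaches the boundary of the big cone. There the finiteness results of \cite{BCHM10} do not apply, so the nef cones of the SQMs might accumulate. In \cite{HPX24}, building on \cite{LZ22, GLSW24, Xu24}, this is excluded by the geography of models \cite{SC11}. That is an induction on the dimension of a polytope of real boundaries, and it needs a good minimal model at every point of the polytope. It is then combined with a chamber decomposition indexed by all birational contractions, and with a lifting theorem from \cite{LZ22}. We use none of these steps. Their place is taken by the next statement, whose proof needs a good minimal model for just one pair, with rational coefficients.

\begin{theorem}\label{thm:fg}
Let $\pi\colon (X,B)\to S$ be a klt $K$-trivial fibration, and let $D_1,\dots,D_n$ be $\Q$-divisors on $X$ that are semiample on the generic fibre. Then, for $d$ sufficiently divisible, the $\sO_S$-algebra
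\[
\bigoplus_{m\in\N^n}\pi_*\sO_X\big(d(m_1D_1+\dots+m_nD_n)\big)
\]
is finitely generated.
\end{theorem}

Indeed, up to truncation this is the log canonical algebra of a dlt pair on $\PP(\bigoplus\sO_X(dD_i))$, and the theorem of Hacon and Xu \cite{HX13} applies to that pair. On the fibre, a barycentric subdivision leaves at most one non-big divisor $L$ per cone, and $L$ is absorbed by passing to the total space of $\sO(-L)$. Once a ring is finitely generated, the finiteness and the polyhedrality of the chambers are both read off from the degrees of its generators.

The deep results we quote are those of \cite{BCHM10, HX13, Loo14, Tak21} and the SYZ property for the known types. All of these are also sources for \cite{HPX24}, although from \cite{HX13} we take the theorem for dlt pairs where \cite{HPX24} takes its klt counterpart. We neither use nor reprove the general equivalence \cite[Theorem 1.7]{HPX24}.

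Several ideas are borrowed. Encoding a multigraded ring by a projective bundle is classical; it is used in \cite{HK00} and, for big boundaries, in \cite{BCHM10}. The point here is that bigness can be dropped if the coordinate hyperplanes are kept in the boundary with coefficient one. Deducing chambers from finite generation goes back to \cite{HK00, KKL16}. Section \ref{sec:nef} shortens an argument of \cite{GLSW24} and \cite[Proposition 4.3]{HPX24}. Lifting pseudoautomorphisms from the generic fibre, as in Lemma \ref{lem:index}, is studied in \cite{Li23, Xu24, MS24}. Our last step, which pulls back a fundamental domain and then cuts it down, is an easy instance of the strategy of \cite{LZh26}.

\section{Notation and basic definitions}

Our terminology for pairs is that of \cite{KM98}. Throughout, $\pi\colon (X,B)\to S$ is a klt $K$-trivial fibration, $K:=\C(S)$, and $X_K$ is the generic fibre. Except in Lemma \ref{lem:mmp} and Theorem \ref{thm:fg}, we assume that $H^1(X_K,\sO_{X_K})=0$. Numerical and $\Q$-linear equivalence then agree for $\Q$-divisors on $X_K$.

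\subsection{The relative setting}
Set $V:=N^1(X/S)_\R$ and $W:=N^1(X_K)_\R$. The restriction $r\colon V\to W$ is surjective and defined over $\Q$. A $\Q$-divisor is \emph{$\pi$-effective} if some positive multiple has a nonzero section on $X_K$. It is \emph{$\pi$-movable} if the relative base locus of some positive multiple has codimension at least two. The $\pi$-effective divisors span the cone $\Eff(X/S)$. The $\pi$-movable ones span a cone with closure $\Mov(X/S)$ and interior $\MovO(X/S)$. We write $\Movp$ and $\Nef^+$ for the convex hulls of the rational points of $\Mov$ and $\Nef$. The same notation is used for $X_K$.

A $\pi$-movable divisor restricts to a movable divisor on $X_K$. Conversely, a movable divisor on $X_K$ extends to a $\pi$-movable one: take any extension and remove its vertical fixed part. Moreover $\ker r$ is spanned, as a cone, by divisors that are trivial on $X_K$, and these are $\pi$-effective. Hence
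\begin{equation}\label{eq:r}
r\big(\MovO(X/S)\big)=\MovO(X_K),\qquad \Eff(X/S)=r^{-1}\big(\Eff(X_K)\big).
\end{equation}

\subsection{Rational maps}
An \emph{SQM} is a birational map $X\dashrightarrow X'$ over $S$ that is an isomorphism in codimension one, with $X'$ normal, $\Q$-factorial and projective over $S$. Divisors are transported to $X'$ by strict transform, which preserves their spaces of sections. The SQMs $X\dashrightarrow X$ that preserve $B$ form the group $\PsAut(X/S,B)$.

Let $X_1,X_2$ be two SQMs, with a common resolution $p_i\colon Y\to X_i$. For an $\R$-divisor $D$ with transforms $D_i$ on $X_i$, put
\[ e(D):=p_1^*D_1-p_2^*D_2. \]
This divisor is exceptional over both $X_i$. By the negativity lemma \cite[Lemma 3.39]{KM98}, we have $e(D)\geq0$ if $D_2$ is nef over $S$, and $e(D)\leq 0$ if $D_1$ is nef over $S$. In particular $e(D)=0$ if either $D_i$ is numerically trivial over $S$. Thus every SQM $(X',B')$ is again a klt $K$-trivial fibration, and $N^1(X'/S)_\R$ is identified with $V$. We view $e$ as a rational linear map on $V$, and $\Nef(X'/S)$ as a subcone of $\Mov(X/S)$.

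\begin{lemma}\label{lem:face}
Let $X_1,X_2$ be SQMs of $X$.
\begin{enumerate}[(a)]
\item If $P\subset \Nef(X_2/S)$ is a rational polyhedral cone, so is $P\cap\Nef(X_1/S)$.
\item If $\Amp(X_1/S)$ meets $\Nef(X_2/S)$, then $X_1\dashrightarrow X_2$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $P\cap \Nef(X_1/S)=P\cap\ker e$, which gives (a). In (b), the map $e$ is nonpositive on the open cone $\Amp(X_1/S)$ and vanishes at one of its points, so $e=0$. The nef cones therefore coincide. Some divisor is then relatively ample on both models, and both are the relative Proj of its section algebra.
\end{proof}

\subsection{Cones}
A cone is \emph{rational polyhedral} if it is spanned by finitely many rational vectors; it may contain lines. Let a group act linearly on a cone $C$. A subcone $\Pi$ is a \emph{fundamental domain} if its translates cover $C$, and $\Pi^\circ\cap \gamma\Pi^\circ=\emptyset$ for every $\gamma$ that acts nontrivially.

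\begin{lemma}[{\cite[Proposition-Definition 4.1, Application 4.14]{Loo14}}]\label{lem:loo}
Let $\Lambda$ be a lattice and $C\subset\Lambda_\R$ an open convex cone whose closure contains no line. Let $C^+$ be the convex hull of $\overline C\cap\Lambda_\Q$, and let $\Gamma\subset \mathrm{GL}(\Lambda)$ preserve $C$. If $C\subset\Gamma\cdot Q$ for a rational polyhedral cone $Q\subset C^+$, then $\Gamma\cdot Q=C^+$, and $\Gamma$ has a rational polyhedral fundamental domain on $C^+$.
\end{lemma}

\subsection{Birational geometry}
Let $f\colon Y\to T$ be a projective morphism. We say that a tuple $(D_1,\dots,D_n)$ of $\Q$-Cartier $\Q$-divisors is \emph{finitely generated over $T$} if, after replacing the $D_i$ by suitable positive Cartier multiples, the $\sO_T$-algebra
\[ \bigoplus_{m\in\N^n}f_*\sO_Y(m_1D_1+\dots+m_nD_n) \]
is finitely generated. Finite generation passes to Veronese subalgebras, so any further multiples work as well. The property is local on $T$. It is unaffected by $\Q$-linear equivalence over $T$ and by passing to an SQM.

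\begin{theorem}[{\cite[Corollary 1.1.9]{BCHM10}}]\label{thm:bchm}
Let $Y\to T$ be a projective morphism of normal quasi-projective varieties, and let $A\geq0$ be a $\Q$-divisor that is ample over $T$. Let $\Delta_1,\dots,\Delta_n\geq A$ be $\Q$-divisors such that each $(Y,\Delta_i)$ is klt. Then $(K_Y+\Delta_1,\dots,K_Y+\Delta_n)$ is finitely generated over $T$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{HX13}}]\label{thm:hx}
Let $Y\to T$ be a projective morphism of normal quasi-projective varieties, and let $(Y,\Delta)$ be a dlt pair with rational coefficients. Suppose that for some open set $U\subset T$ the pair $(Y_U,\Delta|_{Y_U})$ has a good minimal model over $U$, and that every stratum of $\lfloor\Delta\rfloor$ meets $Y_U\neq\emptyset$. Then $(Y,\Delta)$ has a good minimal model over $T$. In particular $K_Y+\Delta$ is finitely generated over $T$.
\end{theorem}

We also need two standard facts.

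\begin{lemma}\label{lem:mmp}
Let $(X,B)\to S$ be a klt $K$-trivial fibration.
\begin{enumerate}[(a)]
\item There is a $\Q$-divisor $B_0\geq 0$ with the same support as $B$ such that $(X,B_0)$ is klt and $K_X+B_0\sim_{\Q,S}0$.
\item A $\pi$-big $\Q$-divisor $D$ with class in $\Mov(X/S)$ is semiample over $S$ on some SQM. This applies in particular if the class lies in $\MovO(X/S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The condition $K_X+B\equiv_S0$ is a rational affine condition on the coefficients of $B$. Let $B_0$ be a nearby rational solution. Then $K_X+B_0$ is torsion on $X_K$ by \cite[Theorem 0.1]{Amb05}; for IHS fibres this is obvious. By Theorem \ref{thm:hx} the pair $(X,B_0)$ has a good minimal model over $S$. As $X$ is itself a minimal model, it is good too \cite[Lemma 2.4]{HX13}. So $K_X+B_0$ is semiample and numerically trivial over $S$, which gives the claim.

(b) We may assume that $D\geq0$ and that $(X,B_0+D)$ is klt. By \cite[Corollaries 1.4.2 and 3.9.2]{BCHM10}, a $(K_X+B_0+D)$-MMP with scaling over $S$ ends with a model on which $D$ is semiample. A class in the closed movable cone is nonnegative on any extremal ray whose curves cover a divisor. Hence all the steps are flips.
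\end{proof}

\section{Finite generation for klt fibrations}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
We may assume that $S$ is affine, and that the $D_i$ are Cartier and have no base points over a dense open set $U\subset S$. Let
\[ p\colon Y:=\PP\big(\sO_X(D_1)\oplus\dots\oplus\sO_X(D_n)\big)\to X \]
be the bundle of one-dimensional quotients. Let $\xi$ be its tautological divisor, and let $H=H_1+\dots+H_n$ be the sum of the coordinate hyperplanes $H_i\sim\xi-p^*D_i$. Then $Y$ is $\Q$-factorial and
\[
K_Y+H\sim p^*K_X,\qquad H^0(Y,k\xi)=\bigoplus_{m_1+\dots+m_n=k}H^0\Big(X,\sum m_iD_i\Big).
\]

Take $B_0$ from Lemma \ref{lem:mmp}(a). Locally over $X$, the pair $(Y,p^*B_0+H)$ is the product of $(X,B_0)$ with $\PP^{n-1}$ and its coordinate hyperplanes. It is therefore dlt, and its lc centres are the strata of $H$. Each stratum dominates $X$, so it meets $Y_U$. Since $\xi$ has no base points on $Y_U$, some $G\in|\xi|$ contains no stratum. Put $\Delta:=p^*B_0+H+\varepsilon G$ for a small rational $\varepsilon>0$. Then $(Y,\Delta)$ is dlt, $\lfloor\Delta\rfloor=H$, and
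\[ K_Y+\Delta\sim_{\Q,S}\varepsilon\xi. \]
Over $U$ this divisor is semiample, so there the pair is its own good minimal model. By Theorem \ref{thm:hx}, the algebra $\bigoplus_k H^0(Y,kd\xi)$ is finitely generated for $d$ sufficiently divisible. The algebra in the statement is a Veronese subalgebra of it.
\end{proof}

A second bundle handles the situation that will arise on the fibre.

\begin{lemma}\label{lem:tot}
Let $F$ be a projective $\Q$-factorial klt variety with $K_F\sim_\Q0$. If $L$ is a semiample $\Q$-divisor and $A_1,\dots,A_n$ are big $\Q$-divisors, then $(L,A_1,\dots,A_n)$ is finitely generated over $\C$.
\end{lemma}

\begin{proof}
We may assume that $L$ is Cartier and generated by $N$ sections. Let
\[ p\colon Y:=\Spec_F\bigoplus_{a\geq0}\sO_F(aL)\to F \]
be the total space of $\sO_F(-L)$, with zero section $Y_0$. The $N$ sections embed $Y$ as a closed subvariety of $F\times\A^N$, so $Y$ is projective over $\A^N$. For every Cartier divisor $D$ on $F$ we have
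\[
K_Y\sim_\Q p^*L\sim -Y_0,\qquad H^0(Y,p^*D)=\bigoplus_{a\geq 0}H^0(F,aL+D).
\]

After scaling down the $A_i$, we can write $A_i\sim_\Q A+G_i$ with $A$ ample, $G_i\geq0$ and $(F,G_i)$ klt. Choose a rational $\delta\in(0,1)$ such that $A-\delta L$ is ample. Choose an effective $A'\sim_\Q A-\delta L$ general enough that every $(F,A'+G_i)$ is klt, and set
\[ \Delta_i:=p^*A'+p^*G_i+(1-\delta)Y_0. \]
The pair $(Y,\Delta_i)$ is klt, being locally a product of klt pairs. Moreover $p^*A'$ is ample over $\A^N$ and $K_Y+\Delta_i\sim_\Q p^*A_i$. By Theorem \ref{thm:bchm}, the tuple $(p^*A_1,\dots,p^*A_n)$ is finitely generated over $\A^N$. By the formula for $H^0(Y,p^*D)$, this is the assertion.
\end{proof}

We now pass from rings to cones. Let $T$ be either $S$ or $\Spec K$, so that $X_T$ is $X$ or $X_K$.

\begin{definition}
A \emph{semiample cone over $T$} is a cone in $N^1(X_T/T)_\R$ spanned by finitely many $\Q$-divisors on $X$ which, for one and the same SQM $X'$ of $X$, are semiample on $X'_T$ over $T$.
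\end{definition}

\begin{lemma}\label{lem:chambers}
Let $D_1,\dots,D_n$ be $\Q$-divisors on $X$ whose restrictions to $X_T$ form a finitely generated tuple over $T$, and let $\Sigma\subset N^1(X_T/T)_\R$ be the cone they span. Then $\Sigma\cap\MovO(X_T/T)$ is covered by finitely many semiample cones over $T$, all contained in $\Sigma$.
\end{lemma}

\begin{proof}
We may assume that the $D_i$ are Cartier and that their section algebra is finitely generated. For an SQM $X'$, set
\[ C(X'):=\Big\{m\in\Q_{\geq0}^n \;\Big|\; \sum m_iD_i \text{ is semiample on $X'_T$ over $T$}\Big\}. \]
We claim that each $C(X')$ is spanned by finitely many vectors, and that only finitely many such cones occur as $X'$ varies.

By taking a finite affine cover and intersecting the resulting cones, we may assume for the claim that $T$ is affine. Let $f_1,\dots,f_N$ be nonzero homogeneous generators of the section algebra, of degrees $w_1,\dots,w_N\in\N^n$. For $x\in X'_T$, let $J(x)$ be the set of indices $j$ such that the zero divisor of $f_j$ on $X'_T$ does not pass through $x$. Every section is an $\sO(T)$-linear combination of monomials in the $f_j$. Hence some positive Cartier multiple of $\sum m_iD_i$ on $X'_T$ has a section that is nonzero at $x$ if and only if $m$ lies in the cone spanned by the $w_j$ with $j\in J(x)$. Thus
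\[ C(X')=\bigcap_{x\in X'_T}\ \sum_{j\in J(x)}\Q_{\geq0}\,w_j. \]
Since $\{1,\dots,N\}$ has only finitely many subsets, the claim follows.

The images of the $C(X')$ thus span finitely many semiample cones inside $\Sigma$. These contain every rational point of $\Sigma\cap\MovO(X_T/T)$ by Lemma \ref{lem:mmp}(b). (If $T=\Spec K$, first lift the point to a rational point of $\MovO(X/S)$, using \eqref{eq:r}.) Their union is closed, so it contains all of $\Sigma\cap\MovO(X_T/T)$.
\end{proof}

\section{From the movable cone to the nef cones}\label{sec:nef}

\begin{proposition}\label{prop:nef}
Let $\Gamma:=\PsAut(X/S,B)$. Suppose that
\[ \Move(X/S)=\Gamma\cdot(P_1\cup\dots\cup P_k), \]
where the $P_j$ are semiample cones over $S$. Then conclusion (b) of Theorem \ref{thm:known} holds.
\end{proposition}

\begin{proof}
Choose SQMs $X_j$ with $P_j\subset\Nef(X_j/S)$. For $\gamma\in\Gamma$, the cone $\gamma\Nef(X_j/S)$ is the nef cone of another SQM with the same target $X_j$. Fix an SQM $X'$. By Lemma \ref{lem:face}(b),
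\begin{equation}\label{eq:meet}
\gamma P_j\cap\Amp(X'/S)\neq\emptyset\ \Longrightarrow\ X'\simeq_S X_j\ \text{ and }\ \gamma\Nef(X_j/S)=\Nef(X'/S).
\end{equation}
The cones $\gamma P_j$ cover $\Amp(X'/S)$, so $X'$ is isomorphic to one of $X_1,\dots,X_k$.

By Lemma \ref{lem:face}(b) again, the stabiliser $\Gamma'\subset\Gamma$ of $\Nef(X'/S)$ is identified with $\Aut(X'/S,B')$. For each $j$ such that some translate of $P_j$ meets $\Amp(X'/S)$, choose one such translate $\gamma_jP_j$. Let $Q$ be the sum of these cones. It is rational polyhedral, and $Q\subset\Nef^e(X'/S)$ by \eqref{eq:meet}. If $\gamma P_j$ meets $\Amp(X'/S)$, then \eqref{eq:meet} gives $\gamma\gamma_j^{-1}\in\Gamma'$. Hence $\Amp(X'/S)\subset\Gamma'\cdot Q$. By Lemma \ref{lem:loo}, the group $\Gamma'$ has a rational polyhedral fundamental domain on
\[ \Nef^+(X'/S)=\Gamma'\cdot Q\subset\Nef^e(X'/S). \]
This inclusion is an equality. Indeed $\Nef^e(X'/S)$ is the union of the cones $\gamma P_j\cap\Nef(X'/S)$, which are rational polyhedral by Lemma \ref{lem:face}(a).
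\end{proof}

\section{Fibrations in IHS manifolds}

From now on the very general fibre $F$ is an IHS manifold. By \cite[Lemma 2.1]{Via13}, there is a field isomorphism $\overline K\simeq\C$ under which $X_{\overline K}\simeq F$. Thus $X_K$ is a smooth irreducible symplectic variety over $K$, the boundary $B$ is vertical, and $W\subset N^1(F)_\R$. Effectivity and finite generation on $X_K$ can be tested on $F$, since they are insensitive to field extensions. Averaging over Galois conjugates gives $\Mov(X_K)=W\cap\Mov(F)$, see \cite[Section 2]{Tak21}.

\begin{theorem}[{\cite{Mar11}, \cite[Theorem 1.0.5(1)]{Tak21}}]\label{thm:tak}
The group $\Bir(X_K)$ has a rational polyhedral fundamental domain on $\Movp(X_K)$.
\end{theorem}

We use the following standard properties of the Beauville--Bogomolov form $q$, see \cite[Section 4]{Bou04} and \cite[Sections 5 and 6]{Mar11}.
\begin{enumerate}[(i)]
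\item The form $q$ is rational of signature $(1,\rho(F)-1)$ on $N^1(F)_\R$. The open positive cone consists of big classes, and its closure contains $\Mov(F)$.
\item We have $q(E,E')\geq0$ for distinct prime divisors $E,E'$. A class $x$ lies in $\Mov(F)$ if and only if $q(x,E)\geq0$ for every prime divisor $E$.
\end{enumerate}

\begin{lemma}\label{lem:plus}
If $F$ satisfies \eqref{star}, then $\Move(X_K)=\Movp(X_K)$.
\end{lemma}

\begin{proof}
By \eqref{star}, the rational classes in $\Mov(X_K)$ are effective. Conversely, let $\sum a_iE_i$ be an effective $\R$-divisor on $X_K$ with class in $\Mov(X_K)$, the $E_i$ being prime. Consider the inequalities $x_i\geq0$ and $q(\sum x_iE_i,E)\geq0$, where $E$ runs through the components of the pull-back of $\sum E_i$ to $F$. They define a rational polyhedral cone. By (ii), this cone contains $(a_i)$ and maps into $\Mov(X_K)$.
\end{proof}

\begin{lemma}\label{lem:index}
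The group $\PsAut(X/S,B)$ has finite index in $\Bir(X_K)$, and it acts on $W$ with finite kernel.
\end{lemma}

\begin{proof}
Let $\alpha$ be a nowhere vanishing top form on $X_K$, and let $g\in\Bir(X_K)$. Then $g^*\alpha=u\alpha$ with $u\in K^*$. On a general fibre $X_s$, the birational map induced by $g$ preserves $\int_{X_s}\alpha\wedge\overline\alpha$. So $|u(s)|=1$ for general $s$, and $u$ is constant.

Let $\omega:=\alpha\wedge\pi^*\beta$, where $\beta$ is a nonzero rational top form on $S$, and take $K_X=\operatorname{div}\omega$. With $B_0$ as in Lemma \ref{lem:mmp}(a), the divisor $K_X+B_0$ is vertical. A rational function with vertical divisor lies in $K$, so $K_X+B_0=\pi^*G$ for a $\Q$-Cartier $\Q$-divisor $G$ on $S$. The discrepancy of a prime divisor $E$ over $X$, viewed as a valuation, is therefore
\[ a(E,X,B_0)=\ord_E(\omega)-\ord_E(\pi^*G). \]
Thus $\Bir(X_K)$ permutes these valuations, preserving their discrepancies and their centres on $S$.

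The valuations with $a(E,X,B_0)\leq0$ are the prime divisors on $X$ together with a finite set $\mathcal E$ of exceptional ones \cite[Proposition 2.36(2)]{KM98}. No member of $\mathcal E$ dominates $S$, because $X_K$ is smooth and $B_0$ is vertical. Choose a closed set $Z\subsetneq S$ containing the images of $B$ and of all members of $\mathcal E$. The valuations with $a(E,X,B_0)\leq 0$ and centre in $Z$ form a finite invariant set. The subgroup that fixes each of them has finite index. It fixes the members of $\mathcal E$ and the components of $B$, so it permutes the prime divisors on $X$ and lies in $\PsAut(X/S,B)$.

Finally, a pseudoautomorphism that acts trivially on $W$ preserves a polarisation of $X_K$, so it is an automorphism of a fixed polarised variety. These automorphisms form a finite group, since $H^0(X_K,T_{X_K})=0$.
\end{proof}

\begin{proposition}\label{prop:key}
Assume that $F$ satisfies \eqref{star}. Let $\Pi\subset\Mov(X_K)$ be a rational polyhedral cone with nonempty interior. Then
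\[ \widetilde\Pi:=r^{-1}(\Pi)\cap\Mov(X/S) \]
is a finite union of semiample cones over $S$. In particular, being convex, it is rational polyhedral.
\end{proposition}

\begin{proof}
\emph{Step 1. The generic fibre.}
Let $v_1,\dots,v_n$ be nonzero, pairwise non-proportional rational generators of $\Pi$. For each ordering of these vectors, consider the cone spanned by
\[ v_1,\quad v_1+v_2,\quad\dots,\quad v_1+\dots+v_n. \]
Sorting the coefficients of a nonnegative combination of the $v_i$ shows that these $n!$ cones cover $\Pi$. By (i) we have $q(v_i)\geq0$ and $q(v_i,v_j)>0$ for $i\neq j$, so all the displayed classes after the first are big. By \eqref{star}, the first is semiample on an SQM $F'$ of $F$. Lemma \ref{lem:tot} shows that the tuple is finitely generated on $F'$, hence on $F$, hence on $X_K$. By Lemma \ref{lem:chambers}, the set $\Pi\cap\MovO(X_K)$ is covered by finitely many semiample cones $\sigma\subset\Pi$ over $\Spec K$.

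\smallskip
\emph{Step 2. The total space.}
Each $\sigma$ is spanned by divisors that are semiample on the generic fibre of a single SQM $X'$. To span $r^{-1}(\sigma)$, add divisors representing a basis of $\ker r$, together with their negatives. These are torsion on $X'_K$, so Theorem \ref{thm:fg} applies on $X'$ to the whole tuple. By Lemma \ref{lem:chambers}, the set $r^{-1}(\sigma)\cap\MovO(X/S)$ is covered by finitely many semiample cones over $S$. They lie in $r^{-1}(\sigma)\cap\Mov(X/S)\subset\widetilde\Pi$.

By \eqref{eq:r}, as $\sigma$ varies these finitely many closed cones cover $r^{-1}(\Pi)\cap\MovO(X/S)$, and this set is nonempty. By convexity it is dense in $\widetilde\Pi$, so the cones cover $\widetilde\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $\Gamma:=\PsAut(X/S,B)$. By Theorem \ref{thm:tak} and Lemma \ref{lem:index}, the cone $\Movp(X_K)$ is covered by the $\Gamma$-translates of finitely many rational polyhedral subcones. Lemma \ref{lem:loo}, applied to their sum, gives a rational polyhedral fundamental domain $\Pi$ for $\Gamma$ on $\Movp(X_K)$. It has nonempty interior, since countably many translates of it cover $\MovO(X_K)$. By Lemma \ref{lem:plus} and \eqref{eq:r},
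\[ \Move(X/S)=r^{-1}\big(\Movp(X_K)\big)\cap\Mov(X/S)=\Gamma\cdot\widetilde\Pi. \]
Propositions \ref{prop:key} and \ref{prop:nef} now give (b).

For (a), let $N\subset \mathrm{GL}(V)$ be the image of the kernel of $\Gamma\to\mathrm{GL}(W)$. This group preserves $\widetilde\Pi$, and it is finite by Lemma \ref{lem:index}. Choose a rational $N$-invariant scalar product on $V$ and a rational vector $v$ with trivial stabiliser in $N$. The cone
\[ \Pi':=\{x\in\widetilde\Pi\mid \langle x,v\rangle\geq\langle x,\gamma v\rangle\text{ for all }\gamma\in N\} \]
is rational polyhedral and $N\cdot\Pi'=\widetilde\Pi$. Hence $\Gamma\cdot\Pi'=\Move(X/S)$.

Suppose that the interiors of $\Pi'$ and $\gamma\Pi'$ meet, for some $\gamma\in\Gamma$. As $r$ is open, the interiors of $\Pi$ and $\gamma\Pi$ meet, so $\gamma$ acts on $V$ as an element of $N$. Then $\Pi'\cap\gamma\Pi'$ is orthogonal to $v-\gamma v$. This forces $\gamma v=v$, so $\gamma$ acts trivially on $V$.
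\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:known}]
We check \eqref{star} for a nonzero integral class $L\in\Mov(F)$. If $q(L)>0$, then $L$ is big and Lemma \ref{lem:mmp}(b) applies. If $q(L)=0$, then $L$ defines a Lagrangian fibration on an IHS manifold birational to $F$. This is \cite[Corollary 1.1]{Mat17} for the types $K3^{[n]}$ and $\mathrm{Kum}_n$, \cite[Theorem 7.2]{MR21} for $\mathrm{OG6}$, and \cite[Theorem 2.2]{MO22} for $\mathrm{OG10}$. Such a manifold is an SQM of $F$ on which $L$ is semiample.
\end{proof}

We close by comparing our hypotheses with those of \cite{HPX24}.

\begin{remark}\label{rem:syz}
The hypothesis of \cite[Theorem 1.4]{HPX24} is that nef divisors are semiample. It is used there to know that the rational classes of $\Mov(F)$ are effective, and that effective klt pairs on $F$ have good minimal models \cite[Proposition 5.5 and Lemma 3.4]{HPX24}. These two properties imply \eqref{star}, because a minimal model of a class in $\Mov(F)$ contracts no divisor \cite[Lemma 2.4]{HX13}.

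According to the preprints \cite{OAI26} and \cite[Theorem 1.1]{EM26}, every nef line bundle on a compact K\"ahler IHS manifold is semiample. This gives \eqref{star} for every $F$, by the following argument of Matsushita \cite[Section 3]{Mat17}. Let $L\in\Mov(F)$ be nonzero, integral and isotropic. On a very general deformation of $(F,L)$ the Picard number is one and the line bundle is nef, hence semiample. By semicontinuity a multiple of $L$ is effective. Then $L$ is nef on an IHS manifold birational to $F$ by \cite[Theorem 1.2]{MZ13}, and so it is semiample there. Granting these preprints, Theorem \ref{thm:gen} applies to all projective IHS fibres. Nothing else in this paper depends on them.
\end{remark}

\begin{remark}\label{rem:hyp}
Unlike \cite{HPX24}, we do not need $S$ to be projective or $\Q$-factorial. Relative $K$-triviality is not repeated in the statements of \cite[Theorems 1.3 and 1.4]{HPX24}, but it is part of Conjecture \ref{conj} and of the standing assumptions \cite[Set-up 1.5]{HPX24}. It cannot be omitted. Take a K3 surface $F$ whose nef cone is not polyhedral, and blow up a very general point of $F\times\PP^1$. The resulting fibration over $\PP^1$ has no nontrivial pseudoautomorphism, and its effective movable cone is not polyhedral.
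\end{remark}

\end{document}
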